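# Dynamical stability of charged black holes in $F(R)$ gravity's rainbow and its Einstein counterpart

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charged black holes of $F(R)$ gravity's rainbow with a conformally invariant Maxwell source have Einstein counterparts, and both are thermally stable near extremality. We study their coupled gravitational and electromagnetic perturbations in every dimension $d\geq4$, for $\Lambda\leq0$. All of these black holes are mode stable for $d\leq5$. For $d=6,7$ they are stable at every charge if and only if the horizon radius is at least an explicit critical value. For $d\geq8$ the near-extremal black holes of every size are unstable, although their heat capacity is positive. The perturbation equations are derived for a general nonlinear electrodynamics. They also show that asymptotically flat near-extremal Born–Infeld black holes are unstable in every odd dimension $d\geq7$.

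## I. Introduction

Power Maxwell invariant (PMI) electrodynamics has the Lagrangian $(-\mathcal F)^s$, where $\mathcal F=F_{\mu\nu}F^{\mu\nu}$. For $s=d/4$ it becomes the conformally invariant Maxwell (CIM) theory [1], whose traceless stress tensor allows exact charged solutions of $F(R)$ gravity [2]. Hendi, Eslam Panah, Panahiyan and Momennia [3] extended these solutions to gravity's rainbow [4] and identified their Einstein counterparts. They assessed stability through the heat capacity and the Dolgov–Kawasaki (DK) condition $F_{RR}>0$. Neither test probes non-spherical gravitational and electromagnetic modes.

Such modes are well understood in four dimensions, for Maxwell theory [5] and for nonlinear electrodynamics [6]. Kodama and Ishibashi [7] obtained the higher-dimensional Einstein–Maxwell master equations. For nonlinear sources, the work known to us restricts the dynamical analysis to $d=4$ [8], uses test fields [9], or examines propagation speeds [10].

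A useful guide is the Breitenlohner–Freedman (BF) bound of the extremal $AdS_2$ throat. Durkee and Reall [11] conjectured that its violation signals an instability of the whole black hole, and Hollands and Ishibashi [12] established this in vacuum. The converse can fail, as it does for charged de Sitter black holes [13]. Reissner–Nordström throats saturate the bound in odd $d\geq7$, as the exponents of Ref. [14] show.

We prove that the BF bound is an exact criterion for CIM black holes. Consider any $F(R)$ with $F_R>0$ and $F_{RR}\geq0$ at the background curvature $R_0=2d\Lambda/(d-2)\leq0$. Einstein gravity is included. Measure the horizon radius by

$$l=-\frac{2\Lambda r_+^2}{(d-1)(d-2)\,g(E)^2}\geq0,$$

where $g(E)$ is the spatial rainbow function. Our main result is the following classification.

| Dimension | Stable at every subextremal charge | Unstable sufficiently near extremality |
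|---|---|---|
| $d=4,5$ | all $l$ | never |
| $d=6$ | $l\geq l_6=(2\sqrt{985}-4)/135\approx0.435$ | $l<l_6$ |
| $d=7$ | $l\geq l_7=1066/315\approx3.384$ | $l<l_7$ |
| $d\geq8$ | never | all $l$ |

The case $d=4$ reduces to Reissner–Nordström and is known. Our methods build on Moncrief's reduction of the quadratic action [5], the energy criterion of Ref. [15], and the $S$-deformation of Ref. [7].

Section II derives the perturbation equations in Einstein gravity, and Sec. III transfers them to $F(R)$ gravity. Section IV proves the classification and gives results for other sources. Section V comments on pure $F(R)$ gravity.

## II. Einstein Gravity's Rainbow with a PMI Source

### A. Black hole solutions

Put $n=d-2\geq2$. The rainbow metric is

$$ds^2=-\frac{\psi}{f(E)^2}dt^2+\frac1{g(E)^2}\Big(\frac{dr^2}{\psi}+r^2d\Omega_n^2\Big).$$

As in Ref. [3], $E$ is a fixed parameter. We use $t/f(E)$ and $r/g(E)$ as coordinates, which removes the rainbow functions from all equations.

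It is convenient to describe the source by its excitation tensor $P^{\mu\nu}$ [16]:

$$S=\int d^dx\sqrt{-g}\,[R-2\Lambda-2\rho(D)],\qquad D^2=-\tfrac12P_{\mu\nu}P^{\mu\nu}.\tag{1}$$

The density $\mathcal P^{\mu\nu}=\sqrt{-g}P^{\mu\nu}$ is varied subject to $\partial_\mu\mathcal P^{\mu\nu}=0$, and $F_{\mu\nu}=\rho_DP_{\mu\nu}/D$. Define

$$c=\frac{D\rho_{DD}}{\rho_D},\qquad W=r^2D\rho_D .$$

We assume that $W>0$ and that $c$ is positive and bounded. The Legendre transform of the PMI Lagrangian, with $s>1/2$, is $\rho\propto D^{1+c}$ with $c=1/(2s-1)$. Thus $c=1$ for Maxwell theory and $c=2/n$ for CIM.

The static solutions have $D=Q/r^n$ and

$$(r^{n-1}\psi)'=(n-1)r^{n-2}-\tfrac2n r^n(\Lambda+\rho).\tag{2}$$

With $Z=1-\psi+r\psi'/2$, it follows that

$$(r^{n-1}Z)'=r^{n-2}W,\qquad rW'=-(n-2+nc)W.\tag{3}$$

Hence $Z>0$ and $W$ is bounded outside the horizon.

From now on we choose units in which $r_+=1$. At an extremal horizon, Eqs. (2) and (3) give

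$$\rho(1)=\tfrac12n(n-1)-\Lambda,\qquad \psi\simeq h(r-1)^2,\qquad h=W_0-n+1,\tag{4}$$

where $\rho(1)$ and $W_0$ denote the values at $r=1$.

For the CIM source,

$$\psi=1+lr^2-\frac{m}{r^{n-1}}+\frac{\mathcal Q}{r^n},\qquad W=\frac{(n+2)\mathcal Q}{2r^n},\qquad Z=\frac{(n+1)m}{2r^{n-1}}-W.\tag{5}$$

Here $m=1+l+\mathcal Q$, and the subextremal range is $0<\mathcal Q<n-1+(n+1)l$.

### B. Scalar-type perturbations

Let $\mathbb S$ be a normalized harmonic of degree $\ell\geq2$ on the unit sphere $(S^n,\gamma_{ij})$. Set

$$k^2=\ell(\ell+n-1),\quad \kappa=\frac{k^2}n,\quad\lambda=k^2-n,\quad\hat\lambda=(n-1)\lambda,\quad \mu=\lambda+nZ>0 .$$

An angular diffeomorphism removes the trace-free perturbation of the spheres. We may therefore write

$$ds^2=-N^2dt^2+u^2(dr+r\eta\mathbb S\,dt)^2+\mathcal A^{2/n}\gamma_{ij}\theta^i\theta^j,\qquad \theta^i=dx^i+(b\,dr+\zeta\,dt)\nabla^i\mathbb S,$$

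$$N=\sqrt\psi\,(1+\chi\mathbb S),\qquad u=\frac{1+\nu\mathbb S}{\sqrt\psi},\qquad \mathcal A=r^n(1+na\mathbb S).$$

The general conserved scalar-type flux is

$$\mathcal P^{tr}=Q[1+(e+na)\mathbb S],\quad \mathcal P^{ti}=\frac{Q(e+na)'}{k^2}\nabla^i\mathbb S,\quad \mathcal P^{ri}=-\frac{Q(\dot e+n\dot a)}{k^2}\nabla^i\mathbb S .$$

All amplitudes depend on $(t,r)$. We abbreviate

$$X=ra'-\nu,\qquad Y=re'+n\nu .$$

**Gauge.** Within a time slice, the sphere $\Sigma$ of constant $r$ has mean curvature

$$H=\frac{\mathcal A'-\nabla_i(\mathcal A\,b\nabla^i\mathbb S)}{u\mathcal A},$$

with background value $H_0=n\sqrt\psi/r$. A radial displacement $\xi^r\mathbb S$ changes $H$ by $\mu\xi^r\mathbb S/(r^2\sqrt\psi)$. A time displacement $\xi^t\mathbb S$ changes $\zeta$ by $-\psi\xi^t/r^2$ and leaves the spatial metric unchanged. We use them to impose $\delta H=0$ and one condition on $\zeta$:

$$b=-\frac{X}{\kappa r},\qquad \zeta=-\frac{\dot a}{\kappa}.$$

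The gauge parameters are fixed algebraically. Every compactly supported variation can thus be brought to this gauge, so no field equation is lost by imposing it in the action.

The quadratic action does not depend on second-order terms in the parametrization. We keep $\mathcal A$ and $\mathcal P^{tr}$ exactly linear and choose the second-order part of $u$ so that $H=H_0$. The angular integrals of $\mathcal A$, $u\mathcal A$ and $\mathcal P^{tr}$ are then unperturbed.

**Curvature and matter terms.** The Lagrangian density is

$$Nu\mathcal A\,[K_{IJ}K^{IJ}-K^2+R_{\rm sl}-2\Lambda-2\rho],$$

where $K_{IJ}$ is the extrinsic curvature of the slice. Its scalar curvature is

$$R_{\rm sl}=R_\Sigma-|\mathring A|^2-\frac{n+1}{n}H_0^2-\frac2u\big(\nabla_\Sigma^2u+H_0'\big),$$

with $\mathring A$ the trace-free second fundamental form of $\Sigma$. At first order $\delta R_\Sigma=2\hat\lambda a\mathbb S/r^2$ and $\delta\rho=We\mathbb S/r^2$. The terms containing $\chi$ therefore give

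$$-2r^{n-2}\chi\,(We-\hat\lambda a-\mu\nu).$$

Up to a constant, the other curvature and matter terms give $-\int\mathcal A(1+\nu\mathbb S)(\Xi-\Xi_0)\,d\Omega$. Here $\Xi=|\mathring A|^2+2\rho-R_\Sigma$, with background value $\Xi_0$. To expand this expression we use three facts.

- The trace-free part of $\nabla_i\nabla_j\mathbb S$ has squared $L^2$ norm $\kappa\hat\lambda$.
- With $\varrho=\mathcal A^{1/n}$, one has $\int\mathcal AR_\Sigma=\int\varrho^{n-2}[n(n-1)+(n-1)(n-2)|\nabla\ln\varrho|^2]$.
- The orthonormal components of $P$ are $P^{\hat t\hat r}=\mathcal P^{tr}/\mathcal A$, $\;P^{\hat t\hat\imath}=D\sqrt\psi\,Y\nabla^i\mathbb S/k^2$ and $P^{\hat r\hat\imath}=-Dr\dot e\nabla^i\mathbb S/(k^2\sqrt\psi)$.

The second-order parts of the angular integrals, divided by $r^{n-2}$, are then

$$\int\mathcal A|\mathring A|^2:\ \frac{\psi\hat\lambda X^2}{\kappa},\qquad \int\mathcal AR_\Sigma:\ (n-2)\hat\lambda a^2,\qquad 2\int\mathcal A\rho:\ cWe^2+\frac{W}{k^2}\Big(\psi Y^2-\frac{r^2\dot e^2}{\psi}\Big).$$

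The cross term with $\nu$ contributes $2\nu(We-\hat\lambda a)$ in the same units.

**Extrinsic curvature.** In an orthonormal frame, $\sqrt\psi K_{IJ}$ has the following amplitudes:

- radial: $\dot\nu-\sqrt\psi\,(r\eta/\sqrt\psi)'$;
- isotropic angular: $-\eta$;
- trace-free angular: $\dot a/\kappa$;
- mixed: $\frac12\sqrt\psi\,(\dot\nu/\kappa-\eta/\psi)$.

Its contribution to the Lagrangian is

$$\frac{r^n}{\psi}\Big[\frac{\hat\lambda\dot a^2}{\kappa}+2n\eta\dot\nu+\frac{k^2\psi}{2}\Big(\frac{\dot\nu}{\kappa}-\frac\eta\psi\Big)^2-2n\eta\sqrt\psi\Big(\frac{r\eta}{\sqrt\psi}\Big)'-n(n-1)\eta^2\Big].$$

The last two terms form a total derivative. The second and third combine into $\frac12r^nk^2(\dot\nu/\kappa+\eta/\psi)^2$.

**Reduced Lagrangian.** Varying $\eta$, $\chi$ and $\nu$ now gives

$$\eta=-\frac{\psi\dot\nu}{\kappa},\qquad \mu\nu=We-\hat\lambda a,\qquad \chi=\nu+\frac{\psi(WY-\hat\lambda X)}{\kappa\mu}.\tag{6}$$

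The gauge-invariant pair $(a,e)$ thus determines the whole perturbation. Its master equations are the Euler–Lagrange equations of $\|(\dot a,\dot e)\|^2-U$, where

$$\|(a,e)\|^2=\int_1^\infty\frac{r^nJ}{\kappa\psi}\,dr,\qquad U=\int_1^\infty r^{n-2}\Big[\frac\psi\kappa\Big(\hat\lambda X^2+\frac WnY^2\Big)+V\Big]dr,\tag{7}$$

$$J=\hat\lambda a^2+\frac Wne^2,\qquad V=cWe^2+2\mu\nu^2-(n-2)\hat\lambda a^2 .$$

The only negative term is the last one in $V$, and it vanishes in four dimensions. For $\ell=1$ the same calculation applies with $\hat\lambda=0$. Then $a$ drops out and $U\geq0$.

### C. Other perturbations and boundary conditions

Spherical perturbations only change the mass and charge, by Birkhoff's theorem. Tensor perturbations do not affect the source and obey the massless scalar wave equation, as in Ref. [7].

For a normalized transverse vector harmonic $\mathbb V^i$, take $\theta^i=dx^i+(B_tdt+B_rdr)\mathbb V^i$ and $\delta A_i=\varphi\mathbb V_i$. Since $\delta\mathcal F=0$ at first order, the source acts as a Maxwell field with permittivity $D/\rho_D$. With $\mathcal B=\dot B_r-B_t'$ and a suitable sign for $\varphi$, the Lagrangian density is

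$$\frac{r^{n+2}}2\mathcal B^2+\frac{\lambda r^n}{2}\Big(\frac{B_t^2}\psi-\psi B_r^2\Big)+2Q\varphi\mathcal B+\mathcal L_\varphi,$$

$$\mathcal L_\varphi=\frac{Dr^{n-2}}{\rho_D}\Big[\frac{\dot\varphi^2}{\psi}-\psi\varphi'^2-\frac{\lambda+2n-2}{r^2}\varphi^2\Big].$$

The variable $\Pi=r^{n+2}\mathcal B+2Q\varphi$ obeys $\dot\Pi=-\lambda r^n\psi B_r$ and $\Pi'=-\lambda r^nB_t/\psi$. For $\ell\geq2$, the resulting equations for $(\Pi,\varphi)$ follow from

$$\frac{\dot\Pi^2/\psi-\psi\Pi'^2}{2\lambda r^n}-\frac{(\Pi-2Q\varphi)^2}{2r^{n+2}}+\mathcal L_\varphi .$$

Its potential energy is nonnegative. For $\ell=1$, $\Pi$ is constant and vanishes in a growing mode, leaving only $\mathcal L_\varphi$.

We admit master fields with finite norm and finite gradient energy. At the AdS boundary we allow any closed subspace of this energy space that contains the compactly supported data. This includes the Dirichlet (Friedrichs) and natural boundary conditions, and our results do not depend on the choice.

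A black hole is called *stable* if it has no such mode proportional to $\exp(\omega t)$ with $\operatorname{Re}\omega>0$. Only scalar-type modes with $\ell\geq2$ can be unstable. For these, $U$ is closed and bounded below, and it defines a self-adjoint operator with eigenvalues $-\omega^2$. Hence $U\geq0$ implies stability.

A growing mode is regular on the future horizon. Indeed, normalizability makes $a$ and $e$ equal to $\exp(\omega v)$ times smooth functions of $r$, where $v=t+\int dr/\psi$. The possibly singular components in ingoing coordinates are proportional to

$$\frac{\nu+r\dot\nu/\kappa-\chi}{\psi},\qquad b-\frac\zeta\psi,\qquad (e+na)'-\frac{\dot e+n\dot a}{\psi}.$$

All three are smooth, by Eq. (6) and the gauge conditions.

## III. $F(R)$ Gravity's Rainbow with a CIM Source

### A. Black hole solutions

The field equations are

$$F_RR_{\mu\nu}-\tfrac12Fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F_R=T_{\mu\nu}.\tag{8}$$

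Constant curvature requires $2R_0F_R(R_0)=d\,F(R_0)$. If $F_R(R_0)>0$, this factor can be absorbed into the gauge field. The solutions are then those of Eq. (5), with $\Lambda=nR_0/(2d)$ [2,3].

### B. Perturbations

The usual passage to the Einstein frame [17] extends this correspondence to perturbations. Put $\phi=F_{RR}\,\delta R/F_R$ and $\tilde g_{\mu\nu}=(1+2\phi/n)g_{\mu\nu}$. To first order, with $\mathcal G_{\mu\nu}$ the Einstein tensor,

$$\tilde{\mathcal G}_{\mu\nu}=\mathcal G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi,\qquad \tfrac12\Big(R-\frac F{F_R}\Big)=\Lambda\Big(1+\frac{2\phi}n\Big).$$

Conformal invariance leaves the gauge field equation unchanged and gives $\tilde T_{\mu\nu}=(1-\phi)T_{\mu\nu}$. Equation (8) and its trace become

$$\tilde{\mathcal G}_{\mu\nu}+\Lambda\tilde g_{\mu\nu}=\frac{\tilde T_{\mu\nu}}{F_R(R_0)},\qquad \Box\phi=M^2\phi,\qquad M^2=\frac{nF_R/F_{RR}-2R_0}{2(n+1)}.$$

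If $F_{RR}=0$, the second equation is replaced by $\phi=0$. If $F_{RR}>0$ and $R_0\leq0$, then $M^2>0$ and $\phi$ has positive energy. Conversely, each linearized Einstein–CIM solution has $\delta R=0$ and solves the linearization of Eq. (8).

Under our assumptions, the $F(R)$ black hole is therefore stable exactly when its Einstein counterpart is. An instability of the counterpart carries over for either sign of $F_{RR}$.

## IV. Dynamical Stability of the CIM, PMI and $F(R)$ Black Holes

### A. Two criteria

**Stability.** For $\delta\geq0$, minimizing over $e$ gives

$$\min_e\,(V+\delta J)=\hat\lambda a^2\Big[\frac{2\hat\lambda}{\mu+2nW/(nc+\delta)}-(n-2-\delta)\Big].$$

Thus $V+\delta J$ is nonnegative if and only if

$$(n-2-\delta)\Big(\mu+\frac{2nW}{nc+\delta}\Big)\leq2\hat\lambda .\tag{A}$$

Equations (3) and (6) also give

$$rJ'=2\hat\lambda aX+\tfrac2nWeY-V-(n-2)J .$$

Let $G(r)$ be Lipschitz, with $G(1)=0$ and $0\leq G\leq1$. Add $(r^{n-1}GJ)'$ to the integrand of $U$. The boundary terms vanish along suitable sequences, because the norm is finite and $\psi=O(r^2)$. For any $\delta(r)$ we obtain

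$$U=\int r^{n-2}\Big\{\frac\psi\kappa\Big[\hat\lambda\Big(X+\frac{\kappa Ga}\psi\Big)^2+\frac Wn\Big(Y+\frac{\kappa Ge}\psi\Big)^2\Big]+(1-G)(V+\delta J)+\Big[(rG)'-\delta(1-G)-\frac{\kappa G^2}\psi\Big]J\Big\}dr.\tag{9}$$

A multipole is therefore stable if some $\delta(r)\geq0$ and some such $G$ satisfy (A) and

$$(rG)'\geq\delta(1-G)+\frac{\kappa G^2}{\psi}.\tag{B}$$

**Instability.** At an extremal horizon $\mu=k^2$. There, condition (A) with $\delta=h/(4\kappa)$ is equivalent to $\Delta_\ell\geq0$, where

$$\Delta_\ell=n\Big(\frac h4+\lambda-n+2\Big)\Big(\frac h4+ck^2+2W_0\Big)-4(n-1)\lambda W_0.\tag{10}$$

This is the BF bound. Replacing $h/4$ by $-h\mathsf m^2$ in $\Delta_\ell=0$ gives the squared masses in units of the $AdS_2$ radius. As a check, for $c=1$ they are

$$h\mathsf m^2=k^2+h\pm\sqrt{h^2+4(n-1)k^2W_0/n},$$

in agreement with the Einstein–Maxwell exponents of Ref. [14].

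Suppose $\Delta_\ell<0$. Choose constants $(a_0,e_0)$ for which the horizon values satisfy $V_0+hJ_0/(4\kappa)<0$. In the spirit of Refs. [11,12], take

$$(a,e)=(a_0,e_0)\,\Theta\big((r-1)/\epsilon\big),\qquad\Theta\in C_c^\infty(0,\infty).$$

On the extremal background,

$$\lim_{\epsilon\to0}\frac U\epsilon=\frac{hJ_0}{\kappa}\int y^2\Theta'^2dy+V_0\int\Theta^2dy .$$

The sharp constant in Hardy's inequality is $1/4$, so this limit is negative for a suitable $\Theta$.

Widely separated small values of $\epsilon$ give any finite number of negative trial functions with disjoint compact supports in $r>1$. On these supports the coefficients of $U$ are continuous in the charge. The trial functions thus remain negative for all charges close enough to extremality, with $r_+$ and $\Lambda$ fixed.

It remains to show that the negative spectrum consists of eigenvalues. Equation (7) gives

$$U\geq-(n-2)\kappa\,\sup(\psi/r^2)\,\|(a,e)\|^2,$$

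with the supremum taken over the support. This bound tends to zero near the horizon, and near infinity when $\Lambda=0$. When $\Lambda<0$, Eq. (9) with $G=1$ on the support gives $U\geq0$ for data supported where $\psi\geq\kappa$. By the decomposition principle for ordinary differential operators [18], the essential spectrum lies in $[0,\infty)$.

The min–max principle now gives the conclusion. **If $\Delta_\ell<0$, all sufficiently near-extremal black holes of the given radius are unstable. The number of growing modes tends to infinity at extremality.**

These black holes have positive heat capacity. At fixed $Q$, Eq. (2) gives $4\pi\,\partial T/\partial r_+=2h>0$ at extremality.

### B. The unstable black holes

We first determine the sign of $\Delta_\ell$ for CIM, where $c=2/n$ and $\lambda=(\ell-1)(\ell+n)$.

**Case $d=6$.** Here $W_0=9+15l$ and

$$4\Delta_\ell=9W_0^2-(10\lambda+94)W_0+(4\lambda-11)(2\lambda+5).$$

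The roots in $W_0$ are $(77\pm2\sqrt{985})/9$ for $\ell=2$, approximately $1.58$ and $15.53$. For $\ell=3$ they are $11$ and $15$. For $\ell\geq4$ the discriminant $4(-47\lambda^2+488\lambda+2704)$ is negative. Hence some $\Delta_\ell$ is negative exactly when $l<l_6$.

**Case $d=7$.** Here $W_0=14+21l$ and

$$16\Delta_\ell=45W_0^2-(68\lambda+700)W_0+16(\lambda-4)(2\lambda+5).$$

Four multipoles cover the interval $14\leq W_0<1276/15$:

- $16\Delta_4$ equals $-4972$ at $W_0=14$ and $-13659$ at $W_0=31$, so it is negative in between;
- $16\Delta_6=15(3W_0-92)(W_0-68)$;
- $16\Delta_7=-10336$ at $W_0=68$;
- $16\Delta_8=3(W_0-68)(15W_0-1276)$.

Now let $W_0\geq1276/15$. The derivative $\partial_\lambda(16\Delta_\ell)=64\lambda-48-68W_0$ is negative for $\lambda\leq91$, so $\Delta_\ell\geq\Delta_8\geq0$ for $\ell\leq8$. For $\ell\geq9$ the discriminant $16(-71\lambda^2+6490\lambda+34225)$ is negative. Hence some $\Delta_\ell$ is negative exactly when $l<l_7$.

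**Case $d\geq8$.** The first value $\lambda=n+2$ is at most $2W_0/5$, and successive values of $\lambda$ have ratio less than $3$. Some $\ell$ therefore has $y=\lambda/W_0\in[3/4,9/4]$.

The two brackets in Eq. (10) are $\alpha_1-(5n-9)/4$ and $\alpha_2+(9-n)/4$, where

$$\alpha_1=W_0\big(\tfrac14+y\big),\qquad \alpha_2=W_0\big(\tfrac94+\tfrac{2y}n\big).$$

The second bracket exceeds $2W_0$, while $\alpha_1\leq5W_0/2$. For $n\geq6$ their product is consequently less than $\alpha_1\alpha_2$. Thus

$$\frac{\Delta_\ell}{nW_0^2}<\Big(\frac14+y\Big)\Big(\frac94+\frac y3\Big)-\frac{10y}3=\frac13\Big(y-\frac34\Big)\Big(y-\frac94\Big)\leq0 .$$

This proves all the instability statements in the table.

**Other sources, with $\Lambda=0$.** For PMI, $W_0=(1+c)n(n-1)/2$. If $n\geq5$ is odd and $\ell=(n-1)/2$, Eq. (10) becomes

$$\Delta_\ell=-\tfrac3{64}\,n(n-1)^2(1-c)\big[16(n-1)^2-(1-c)n(5n-2)\big].\tag{11}$$

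This is negative for $0<c<1$. Every exponent $s>1$ thus produces a near-extremal instability in every odd $d\geq7$.

In $d=5$ one finds $16\Delta_2=3(177c^2+438c-215)$. This gives an instability for $s>(217+32\sqrt{21})/215\approx1.69$.

For Born–Infeld theory, $\rho=\beta^2(\sqrt{1+D^2/\beta^2}-1)$. Then $c=(1+D^2/\beta^2)^{-1}$ and $W_0=(1+\sqrt c)n(n-1)/2$. For odd $n\geq5$ and $\ell=(n-1)/2$, the first bracket in Eq. (10) is positive. Replacing $ck^2$ by $\sqrt c\,k^2$ therefore increases $\Delta_\ell$, and it gives Eq. (11) with $\sqrt c$ in place of $c$. Near-extremal Born–Infeld black holes are thus unstable in every odd $d\geq7$, for every radius and every finite $\beta$.

### C. Stability in four and five dimensions

For $d=4$, Eq. (7) is manifestly nonnegative. For $d=5$ we treat all PMI sources with $c\geq2/3$, that is, $1/2<s\leq5/4$. The endpoint is CIM.

Put $z=1-r^{-2}$ and $C=18(1+2l)$. Subextremality gives $\rho\leq3(1+2l)r^{-5}$. Equation (2) then implies $(r^2\psi)'\geq2(1+2l)(r-r^{-2})$, so

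$$\psi\geq(1+2l)\frac{(r-1)^2(r+2)}{r^3}\geq\frac{Cz^2}{24}.$$

By Eq. (3), $r^2(3Z+2W/c)$ has derivative $rW(2/c-3)\leq0$. Its horizon value is $6+6l+(1+2/c)\rho(1)\leq C$. Hence

$$\mu+2W/c\leq\lambda+C(1-z).$$

Choose

$$G=G_0z,\qquad \delta=\frac{G_0-G}{1-G},\qquad G_0=\max\Big\{0,\frac{C-3\lambda}{C+\lambda}\Big\}.$$

Since $G_0\leq C/(C+\lambda)$, the left side of (A) is at most $(1-G_0)(\lambda+C)\leq4\lambda$. So (A) holds.

Condition (B) reduces to $G_0\geq\kappa G^2/\psi$, which follows from $24\kappa G_0\leq C$. For $\ell\geq2$ we have $\kappa\leq8\lambda/15$. With $y=\lambda/C$, it is therefore enough that

$$5(1+y)-64y(1-3y)=192y^2-59y+5\geq0 .$$

The discriminant is $-359$. All these five-dimensional black holes are therefore stable.

### D. Stability in six and seven dimensions

Let $n=4$ and $l\geq l_6$, or $n=5$ and $l\geq l_7$, with the CIM source. By Sec. IV B, $\Delta_\ell\geq0$ for every $\ell\geq2$.

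**Reduction to the extremal background.** At fixed $l$ and $r>1$, Eq. (5) shows that $\psi$ decreases with $\mathcal Q$. For $0\leq\delta\leq n-2$ it also gives

$$\partial_{\mathcal Q}\Big(\mu+\frac{2nW}{2+\delta}\Big)=\frac{n}{2r^n}\Big[(n+1)r-\frac{(n+2)\delta}{2+\delta}\Big]>0 .$$

It suffices to satisfy (A) and (B) at the extremal charge. The same $\delta$ and $G$ then work at every smaller charge.

**Condition (A).** Let $\delta_0\in[0,n-2)$ be the smallest value for which (A) holds at the horizon. The inequality $\Delta_\ell\geq0$ gives

$$4\kappa\delta_0\leq h.\tag{12}$$

Put $x=r-1$ and $\sigma_0=n-2-\delta_0$, and choose $\delta=\max\{0,\delta_0-\sigma_0x\}$. Then $\sigma=n-2-\delta$ equals $\min\{\sigma_0r,n-2\}$. Condition (A) reads $\Gamma\leq\lambda$, where

$$\Gamma=\frac{n\sigma r^{1-n}\mathcal N}{2n-2-\sigma},\qquad \mathcal N=1+W_0-\frac{W_0(n-2-\sigma)}{r(n-\sigma)}\geq\frac{2W_0}{r(n-\sigma)}.$$

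Where $\sigma=\sigma_0r\leq n-2$, differentiation gives

$$\frac{r\mathcal N'}{\mathcal N}\leq\frac{n-2-\sigma}2+\frac\sigma{n-\sigma}\leq\frac{n-2}2,\qquad \frac{r\Gamma'}{\Gamma}\leq2-n+\frac{n-2}n+\frac{n-2}2\leq0 .$$

Where $\sigma=n-2$, $\Gamma$ is proportional to $r^{1-n}$. Thus (A) holds everywhere.

If $\delta_0=0$, the choice $G=0$ finishes the proof. Otherwise $\Gamma(1)=\lambda$, that is,

$$\frac\lambda n=\frac{n-2-\delta_0}{n+\delta_0}\Big(1+\frac{2W_0}{2+\delta_0}\Big).\tag{13}$$

**Bounds on the metric function.** At extremality,

$$r^n\psi=\sum_{i\geq2}\Big[\binom ni+l\binom{n+2}i\Big]x^i\equiv hx^2p(x).$$

The coefficients of $p$ are nondecreasing in $l$. Since $l_6>2/5$ and $l_7>3$,

$$30p\geq p_4=30+30x+17x^2+6x^3\quad(n=4),$$

$$73p\geq p_5=73+115x+110x^2+64x^3+21x^4\quad(n=5).$$

Direct multiplication gives

$$\begin{aligned}
(1+3x+4x^2)p_4-30r^4&=47x^2+57x^3+56x^4+24x^5,\\
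(1+6x)p_4-30r^4&=90x+x^2(17-12x+6x^2),\\
(2+7x+8x^2)p_5-146r^5&=11x+149x^2+358x^3+640x^4+513x^5+168x^6,\\
(2+11x)p_5-146r^5&=25x^2+16x^4+x(303-122x^2+85x^4).
\end{aligned}$$

All four are nonnegative for $x\geq0$. Therefore

$$\frac{hx^2}\psi\leq1+(4-\varpi)x+4x^2,\qquad \frac{hx^2}\psi\leq1+b_nx,\tag{14}$$

with $(\varpi,b_n)=(1,6)$ for $n=4$ and $(1/2,11/2)$ for $n=5$.

**Choice of $G$.** Set $\xi=2$ for $n=4$, and $\xi=\max\{2,5(\delta_0+2)/8\}$ for $n=5$. Define

$$G=\min\Big\{1,\frac{2\delta_0x}{1+\xi x}\Big\},\qquad w=2\delta_0-\xi .$$

These choices ensure that

$$w+\sigma_0/\delta_0\geq\xi-\varpi .\tag{15}$$

For $n=4$ this is $2\delta_0+2/\delta_0\geq4$. For $n=5$ it is $2\delta_0+3/\delta_0\geq9/2$ or $3\delta_0/4+3/\delta_0\geq3$, according to the value of $\xi$. Each follows from the arithmetic–geometric mean inequality.

**Condition (B) where $G<1$.** Multiply (B) by $(1+\xi x)^2/\delta_0$ and use Eq. (12). It suffices to show that

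$$2(1+2x+\xi x^2)\geq(1+\xi x)(1-wx)\frac{\delta}{\delta_0}+\frac{hx^2}{\psi}.$$

Here $1-wx>0$, and Eq. (15) gives

$$(1-wx)\frac\delta{\delta_0}\leq\exp[-(\xi-\varpi)x]\leq\frac1{1+(\xi-\varpi)x}.$$

The first term on the right of the required inequality is thus at most $1+\varpi x$. The first bound in Eq. (14) and $\xi\geq2$ complete the estimate.

**Condition (B) where $G=1$.** This region is $x\geq1/w$ with $w>0$, so $\delta_0>1$. There (B) reads $\psi\geq\kappa$. By the second bound in Eq. (14), it suffices to prove

$$\kappa\,w(w+b_n)\leq h.\tag{16}$$

For $n=4$ we have $\kappa\leq5\lambda/12$ and $1<\delta_0<2$. Equation (13) gives

$$\kappa w(w+6)\leq\frac{20}{3}\,\frac{(\delta_0-1)(2-\delta_0)(2+\delta_0+2W_0)}{4+\delta_0}\leq\frac{2W_0+4}3 .$$

This is less than $h=W_0-3$, because $W_0>15$.

For $n=5$ we have $1<\delta_0<3$, $h=W_0-4$ and $W_0>85$. Equation (13) gives

$$\frac\kappa h\leq\frac{526-162\delta_0}{81(2+\delta_0)(5+\delta_0)}\leq\frac{13-4\delta_0}{2(2+\delta_0)(5+\delta_0)}.$$

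Also $w\leq(11\delta_0-10)/8$. With $\tau=\delta_0-2$, Eq. (16) follows from the positivity of

$$128(2+\delta_0)(5+\delta_0)-(13-4\delta_0)(11\delta_0-10)(11\delta_0+34)=224+356\tau+2515\tau^2+484\tau^3 .$$

For $|\tau|\leq1$ this is at least $224+356\tau+2031\tau^2>0$.

Conditions (A) and (B) thus hold for every $\ell\geq2$. Together with Secs. II C and III, this completes the classification.

## V. The Pure $F(R)$ Solutions

Reference [3] also obtains the metric (5) without matter, in models with $F(R_0)=F_R(R_0)=0$. These models lie outside our classification. Every metric with $R=R_0$ solves their field equations, a known degeneracy [19].

For example, the metric $-\psi(v,r)dv^2+2\,dv\,dr+r^2d\Omega_n^2$ has

$$R=-\partial_r^2\psi-\frac{2n}r\partial_r\psi+\frac{n(n-1)}{r^2}(1-\psi).$$

The constants $m$ and $\mathcal Q$ in $\psi$ can therefore be replaced by arbitrary independent functions of $v$. Birkhoff's theorem forbids this in Einstein–CIM theory. For these models the correspondence does not extend even to spherical perturbations, whatever the sign of $F_{RR}$.

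## VI. Conclusions

We have determined, in every dimension and for $\Lambda\leq0$, exactly which horizon radii give CIM black holes that are mode stable at all charges. The answer is the same in Einstein gravity and in every $F(R)$ theory with $F_R>0$ and $F_{RR}\geq0$. It coincides with the BF bound of the extremal throat.

Instability first appears at $d=6$ and reaches all radii at $d=8$. It occurs where the heat capacity is positive, and the DK condition does not prevent it. The rainbow function $g(E)$ rescales the critical radii, and $f(E)$ rescales the growth rates.

Our results concern linear modes. We have not located the charge at which the instability sets in or determined its endpoint. For general PMI exponents, we have settled only the ranges stated in Sec. IV.

## References

[1] M. Hassaine and C. Martínez, Phys. Rev. D **75**, 027502 (2007); Class. Quantum Grav. **25**, 195023 (2008).

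[2] A. Sheykhi, arXiv:1209.2960.

[3] S. H. Hendi, B. Eslam Panah, S. Panahiyan and M. Momennia, arXiv:1607.03383.

[4] J. Magueijo and L. Smolin, Class. Quantum Grav. **21**, 1725 (2004).

[5] V. Moncrief, Phys. Rev. D **9**, 2707 (1974); **10**, 1057 (1974).

[6] C. Moreno and O. Sarbach, Phys. Rev. D **67**, 024028 (2003); K. Nomura, D. Yoshida and J. Soda, arXiv:2004.07560.

[7] H. Kodama and A. Ishibashi, arXiv:hep-th/0308128; A. Ishibashi and H. Kodama, arXiv:hep-th/0305185.

[8] M. Kord Zangeneh, A. Sheykhi and M. H. Dehghani, arXiv:1505.01103.

[9] G. Panotopoulos, arXiv:2005.08338.

[10] B. Toshmatov, B. Ahmedov, N. Isamadinova, O. Rahimov and C. Yuan, arXiv:2609.29097.

[11] M. Durkee and H. S. Reall, arXiv:1012.4805.

[12] S. Hollands and A. Ishibashi, arXiv:1408.0801.

[13] R. A. Konoplya and A. Zhidenko, Phys. Rev. Lett. **103**, 161101 (2009); Ó. J. C. Dias and J. E. Santos, arXiv:2005.03673.

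[14] G. T. Horowitz, M. Kolanowski and J. E. Santos, arXiv:2211.01385.

[15] S. Hollands and R. M. Wald, arXiv:1201.0463; K. Prabhu and R. M. Wald, arXiv:1501.02522.

[16] J. Plebański, *Lectures on Non-linear Electrodynamics* (NORDITA, 1970).

[17] B. Whitt, Phys. Lett. B **145**, 176 (1984).

[18] J. Weidmann, *Spectral Theory of Ordinary Differential Operators* (Springer, 1987).

[19] M. Calzà, M. Rinaldi and L. Sebastiani, Eur. Phys. J. C **78**, 178 (2018).
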